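\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\sT}{\mathscr{T}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{informal}{Theorem 1 (informal statement)}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{The Absorbing Boundary Rule as the Limit of Frequent Position Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a quantum particle is prepared in a region $\Omega$, and that ideal measurements test at closely spaced times whether it has left $\Omega$. In non-relativistic quantum mechanics the particle is never detected in the limit of continuous observation; this is the quantum Zeno effect. We determine the same limit for the Dirac equation. We prove that it exists, that there is no Zeno effect, and that the time and place of detection are distributed according to the absorbing boundary rule proposed by Tumulka. That rule is therefore a consequence of Born's rule and the projection postulate. The result holds for every initial state in $\Omega$, arbitrary measurement times, bounded time-dependent external fields, and a class of regions that includes all bounded Lipschitz domains. It extends to several interacting particles and, for smooth regions, to moving detectors and general symmetric hyperbolic systems. The proof uses the finite speed of propagation to replace the detecting surface by a staircase of lightlike and horizontal pieces.
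\end{abstract}

\section{Introduction}

\subsection{The Screen Problem}

Born's rule says where a particle will be found if we look for it at a time of our choosing. A screen works differently: it is always switched on, and it records a time as well as a place. There is an obvious way of treating a screen with the usual postulates. Let $\Omega\subset\RRR^3$ be the region free of detectors, let $P$ be multiplication by $1_\Omega$, and measure $P$ at the times $t/n,2t/n,\ldots,t$. If the particle is found in $\Omega$ every time, its unnormalized wave function is
\be\label{zeno}
\bigl(P\,e^{-iHt/n}\bigr)^n\psi_0 .
\ee
Continuous observation should correspond to $n\to\infty$. Does this limit exist, and which distribution of detection events does it give?

The question goes back to Allcock \cite{All}, Friedman \cite{Fri}, and Misra and Sudarshan \cite{MS}; Mielnik \cite{Mie} discussed it as the screen problem. For the Schr\"odinger Hamiltonian and regular $\Omega$, the answer is the Zeno effect. The limiting evolution is unitary with Dirichlet boundary conditions, and the screen never clicks (see \cite{Fri,EI,FP} for the precise senses in which this is known). The theorems behind this answer require $H$ to be bounded below. They do not apply to the Dirac Hamiltonian
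\be\label{dirac}
H=-i\alpha\cdot\nabla+m\beta+V \qquad(\hbar=c=1),
\ee
for which, to our knowledge, neither the existence nor the form of the limit has been established in three dimensions.

Because of the Zeno effect, proposals for the distribution of detection times have mostly abandoned \eqref{zeno}. One of them models the screen by a boundary condition \cite{Wer,T1}. Its version for Dirac particles is due to Tumulka \cite{T2}. Let $n$ be the outward unit normal of $\Omega$ and $\sigma$ the surface measure.

\paragraph{The absorbing boundary rule.} {\it Solve the Dirac equation in $\Omega$ with the boundary condition
\be\label{ABC}
(\alpha\cdot n)\,\psi=\psi\quad\text{on }\partial\Omega .
\ee
The particle is detected at time $t$ and place $x\in\partial\Omega$ with probability $|\psi(t,x)|^2\,\sigma(dx)\,dt$.}

\bigskip

This rule was put forward as a hypothesis about idealized detectors. We show that it is what \eqref{zeno} converges to.

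\subsection{The Absorbing Boundary Rule as a Theorem}

\subsubsection{Unitary Dynamics}

Between measurements the particle obeys the Dirac equation in all of space. No boundary condition, complex potential or model of the apparatus is put in. The property of the dynamics that matters most is \emph{propagation locality}: a wave function supported in a closed set $\Omega$ is supported, a time $\varepsilon$ later, in the grown set
\be
\Omega^\varepsilon=\{x:\dist(x,\Omega)\le\varepsilon\}.
\ee

\subsubsection{Detection Process}

At the times $t_1<t_2<\ldots$ we measure whether the particle is outside $\Omega$ and, if so, where. By propagation locality the undetected wave stays in $\Omega^{t-t_k}$ for $t_k\le t<t_{k+1}$. It thus lives in a space-time region bounded by a staircase, with lightlike risers and horizontal treads $\Omega^{t_{k+1}-t_k}\setminus\Omega$. Whatever reaches a tread is removed, and nothing enters through a riser. The current of a spinor $\varphi$ into a riser with spatial normal $n$ is $\varphi^\dagger(1-\alpha\cdot n)\varphi$. It vanishes precisely when \eqref{ABC} holds.

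The idea of analyzing horizontal measurements on such a staircase by means of grown sets is taken from the proof of Born's rule on Cauchy surfaces by Lienert and Tumulka \cite{LT}.

\subsubsection{Main Result}

\begin{informal}
Let $\Omega$ be a region with Lipschitz boundary, or more generally an admissible region. As the largest gap between the measurement times tends to zero, the wave function of the undetected Dirac particle converges in norm to the solution of \eqref{ABC}. The joint distribution of detection time and place converges to the one given by the absorbing boundary rule.
\end{informal}

Section~\ref{sec:rem} relates this result to earlier work. Section~\ref{sec:evol} defines the absorbing evolution, Section~\ref{sec:ex} gives examples, and Section~\ref{sec:det} defines the detection probabilities. The precise statements, including those on moving detectors and interacting particles, are in Section~\ref{sec:thm} and their proofs in Section~\ref{sec:proofs}. Section~\ref{sec:concl} lists what remains open.

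\section{Remarks}\label{sec:rem}

\begin{enumerate}
\item {\it Hamiltonians unbounded below.} It is classical that the Zeno effect fails for $H=-i\,d/dx$ on a half-line or an interval \cite{MS,FP}. In that example $Pe^{-iHt}P$ is already a semigroup, so there is no limit to take. For \eqref{dirac} the wave can leave $\Omega$ and return, and the measurements change the wave inside $\Omega$.

\item {\it Earlier derivations of absorbing boundary conditions.} Dubey, Bernardin and Dhar \cite{DBD} obtained the non-relativistic condition from repeated measurements on a lattice, in a tuned continuum limit; see also \cite{T4}. Other derivations start from complex potentials \cite{T3,KT}, or from a localized detection process with a clock particle and a suitably chosen boundary condition \cite{Fro}. Our derivation takes place in the continuum, uses only projections, and has no parameter to tune.

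\item {\it Existence of the absorbing evolution.} The problem \eqref{ABC} was solved in one dimension in \cite{TZ}. Frolov, Teufel and Tumulka \cite{FTT} give an existence theorem for boundaries that are locally Lipschitz and piecewise $C^1$. We need solutions that can be approximated by smooth functions, and we construct them for all admissible regions.

\item {\it Cauchy surfaces.} The theorem of \cite{LT}, and the related one of \cite{LiT}, concern detectors along a Cauchy surface. There the outcome is compared with the undisturbed unitary evolution, and no Zeno problem arises. Timelike surfaces are mentioned in \cite{LT} as a separate question and are not treated. On them the measurements produce a new evolution, which has to be identified. We therefore compare the staircase process with an arbitrary trial function.

\item {\it Hyperbolic equations.} Dissipative boundary conditions for symmetric hyperbolic systems are known to arise from large damping terms outside the domain \cite{R1,FG}. Our notion of solution is a version of Friedrichs' strong solution \cite{Fch}. Comparison with a smooth function through an energy inequality is a standard device for upwind schemes, see e.g.\ \cite{VV}.

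\item {\it What is left of the Zeno effect.} Consider a plane wave of speed $w=\tanh\vartheta$ and momentum $p>0$ at normal incidence on $\Omega=\{x_3\le0\}$. In a two-dimensional spin subspace in which $\alpha_3=\mathrm{diag}(1,-1)$ and $\beta=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, the stationary solution of \eqref{ABC} is
\[
\binom{1}{e^{-\vartheta}}e^{ipx_3}-e^{-\vartheta}\binom{e^{-\vartheta}}{1}e^{-ipx_3}.
\]
The detected fraction is $1-e^{-2\vartheta}$, which equals $2w/(c+w)$ with $c$ restored. It tends to zero as $c\to\infty$, in agreement with the non-relativistic Zeno effect.

\item {\it Negative energies.} As in \cite{LT,T2}, we use the full Dirac Hilbert space with its usual position operator. We make no claim about theories restricted to positive energies.
\end{enumerate}

\section{Definitions Used for the Absorbing Evolution}\label{sec:evol}

Fix $T>0$. We write $\|\cdot\|_C$ for the norm of $L^2(C)$ and $\|\cdot\|$ for that of $L^2(\RRR^d)$. Functions on a region are extended by zero. The letter $C$ also denotes constants.

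\subsection{Equations and Regions}

A measurable set $\Omega\subset\RRR^3$ has \emph{locally finite perimeter} if $\nabla1_\Omega=-n\sigma$ for a Radon measure $\sigma$ and a unit vector field $n$. This is the Gauss--Green formula. The measure $\sigma$ is carried by $\partial\Omega$.

\begin{defn}
A closed set $\emptyset\ne\Omega\subset\RRR^3$ of locally finite perimeter is \emph{admissible} if there is $C>0$ such that
\begin{itemize}
\item[(A1)] $\sigma(B_r(x))\le Cr^2$ for all $x\in\RRR^3$ and $r\le1$;
\item[(A2)] $|B_r(x)\setminus\Omega|\ge r^3/C$ for all $x\in\partial\Omega$ and $r\le1$;
\item[(A3)] $\varepsilon^{-1}\int_{\Omega^\varepsilon\setminus\Omega}f\,dx\to\int f\,d\sigma$ as $\varepsilon\to0$, for all $f\in C_c(\RRR^3)$.
\end{itemize}
\end{defn}

By (A2) and the Lebesgue density theorem, $|\partial\Omega|=0$.

We consider equations $L\psi=0$ for spinor- or vector-valued functions on $\RRR^{1+d}$, where
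\be
L=\partial_t+A\cdot\nabla+B,\qquad A\cdot\nabla=\sum_{j=1}^dA_j\partial_j,
\ee
together with closed regions $\Omega_t$, $0\le t\le T$. There are two settings.

\begin{itemize}
\item[(R)] {\it Rough detectors at rest.} Here $d=3$, $A=\alpha$ and $B=i(m\beta+V)$, where $V(t,x)$ is a bounded measurable function with values in the Hermitian $4\times4$ matrices. The region $\Omega_t=\Omega$ is admissible. We put $\sigma_t=\sigma$ and $v=0$.

\item[(S)] {\it Smooth moving detectors.} The matrices $A_j(t,x)$ and $B(t,x)$ are smooth and bounded together with all derivatives. The $A_j$ are Hermitian and $B+B^\dagger=\sum_j\partial_jA_j$. The regions are $\Omega_t=\{x:h(t,x)\le0\}$ with $h$ smooth. We assume that $\{h\le0,\ 0\le t\le T\}$ is compact and that $|\nabla h|=1$ where $h=0$. We put $n=\nabla h$ and $v=-\partial_th$ (the normal velocity), and $\sigma_t$ is the surface measure of $\partial\Omega_t$.
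\end{itemize}

In both settings the equation has a unitary propagator $U(t,s)$ on $L^2(\RRR^d)$, and Duhamel's formula holds. For $\chi(t)=U(t,s)\chi(s)$ and real $f\in C_c^\infty(\RRR^{1+d})$ we have the continuity equation
\be\label{cont}
\Bigl[\int f|\chi|^2dx\Bigr]_{s}^{t}=\int_s^t\!\!\int\chi^\dagger(\partial_tf+A\cdot\nabla f)\chi\,dx\,dt'.
\ee
In (R), propagation locality holds: if $\chi$ is supported in $\Omega$, then $U(t,s)\chi$ is supported in $\Omega^{|t-s|}$. (For $V=0$ see \cite[Sec.~1.5]{Tha}; the Dyson series gives the general case.)

\subsection{Solutions}

The detecting surface is $S=\{(t,x):0\le t\le T,\ x\in\partial\Omega_t\}$, with the measure $dS=\sigma_t(dx)\,dt$. The outward flux of $\varphi$ through $S$ is $\varphi^\dagger M\varphi\,dS$, where
\be
M=A\cdot n-v .
\ee
Write $M=M_+-M_-$ for the decomposition into positive and negative part. The \emph{absorbing boundary condition} is $M_-\psi=0$ on $S$. In (R) we have $M_\pm=\Pi_\pm:=\frac12(1\pm\alpha\cdot n)$, so this is \eqref{ABC}.

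\begin{defn}
The \emph{defect} of $\varphi\in C_c^1(\RRR^{1+d})$ relative to $\psi_0\in L^2(\Omega_0)$ is
\be
\Delta(\varphi,\psi_0)=\Bigl(\|\varphi(0)-\psi_0\|_{\Omega_0}^2+\int_S\varphi^\dagger M_-\varphi\,dS\Bigr)^{1/2}+\int_0^T\|L\varphi(t)\|_{\Omega_t}\,dt .
\ee
We call $\psi_0$ \emph{solvable} if there are $\varphi_j$ with $\Delta(\varphi_j,\psi_0)\to0$.
\end{defn}

\begin{prop}[and definition]\label{prop:sol}
Let $\Delta(\varphi_j,\psi_0)\to0$. Then $1_{\Omega_t}\varphi_j(t)$ converges in $C([0,T],L^2(\RRR^d))$ to a function $\psi(t)$, and $M_+^{1/2}\varphi_j$ converges in $L^2(S)$ to a function $b$. Both limits depend only on $\psi_0$. We call $\psi$ the \textnormal{absorbing evolution} of $\psi_0$ and $\mu=|b|^2dS$ its \textnormal{flux measure}. For real $f\in C_c^\infty(\RRR^{1+d})$, and for $f=1$,
\be\label{balance}
\int f\,d\mu=\int f(0)|\psi_0|^2dx-\int f(T)|\psi(T)|^2dx+\int_0^T\!\!\int\psi^\dagger(\partial_tf+A\cdot\nabla f)\psi\,dx\,dt .
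\ee
\end{prop}

\begin{proof}
We have $\partial_t|\varphi|^2+\nabla\cdot(\varphi^\dagger A\varphi)=2\Re\varphi^\dagger L\varphi$. So the Gauss--Green formula gives
\begin{multline}\label{green}
\Bigl[\int_{\Omega_s}f|\varphi|^2dx\Bigr]_{s=0}^{s=t}+\int_{S\cap\{s\le t\}}f\,\varphi^\dagger M\varphi\,dS\\
=\int_0^t\!\!\int_{\Omega_s}\Bigl(\varphi^\dagger(\partial_sf+A\cdot\nabla f)\varphi+2f\Re\varphi^\dagger L\varphi\Bigr)dx\,ds .
\end{multline}
Take $f=1$. Write $\Delta(\varphi,0)=a+r$, with $a$ the square root and $r$ the time integral, and put $y=\sup_t\|\varphi(t)\|_{\Omega_t}$. Then both $y^2$ and $\int_S\varphi^\dagger M_+\varphi\,dS$ are at most $a^2+2yr$. Hence $y\le a+2r$, and both quantities are at most $4\Delta(\varphi,0)^2$.

Since $\Delta(\varphi-\varphi',0)\le\Delta(\varphi,\psi_0)+\Delta(\varphi',\psi_0)$, the limits exist and do not depend on the sequence. Letting $j\to\infty$ in \eqref{green} with $\varphi=\varphi_j$ and $t=T$ gives \eqref{balance}.
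\end{proof}

In (R), the $\varphi_j$ themselves converge to $b$ in $L^2(S)$. Thus $b$ is the boundary value of $\psi$, it satisfies \eqref{ABC}, and $\mu=|\psi|^2\,d\sigma\,dt$ is the distribution in the absorbing boundary rule. On a Lipschitz domain, any space-time $H^1$ solution of the equation and the boundary condition is an absorbing evolution in our sense, because smooth functions are dense in $H^1$.

\section{Examples}\label{sec:ex}

\subsection{Lipschitz Regions}

Let $\Omega=\{x_3\le\gamma(x')\}$ with $\gamma:\RRR^2\to\RRR$ Lipschitz. Then $\sigma=\sqrt{1+|\nabla\gamma|^2}\,dx'$, and (A1) and (A2) are clear. The grown set is $\{x_3\le\gamma_\varepsilon(x')\}$, where
\[
\gamma_\varepsilon(x')=\max_{|y|\le\varepsilon}\bigl(\gamma(x'+y)+\sqrt{\varepsilon^2-|y|^2}\bigr).
\]
The quotient $(\gamma_\varepsilon-\gamma)/\varepsilon$ is bounded. It tends to $\sqrt{1+|\nabla\gamma|^2}$ wherever $\gamma$ is differentiable, hence almost everywhere. Dominated convergence gives (A3).

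The three conditions are local. Therefore the closure of any bounded Lipschitz domain is admissible, and so is the complement of such a domain.

\subsection{Moving Detectors}

Consider the Dirac equation in setting (S). The eigenvalues of $M$ are $\pm1-v$. If $|v|<1$, the surface $S$ is timelike, the boundary condition is again \eqref{ABC}, and $\mu=(1-v)|\psi|^2dS$. In covariant form, \eqref{ABC} reads $\ell_\nu\gamma^\nu\psi=0$, where $\ell^\nu=(1,n)$ is the outgoing null normal of $\partial\Omega_t$. The limit thus depends on the Lorentz frame in which the measurements are simultaneous.

If $v<-1$, then $S$ is spacelike and $M>0$. There is no boundary condition, and $\mu$ is the Born distribution on $S$, as in \cite{LT}.

\subsection{Maxwell's Equations}

For $\psi=(\mathbf E,\mathbf B)$ and a region at rest, $M\psi=(-n\times\mathbf B,\,n\times\mathbf E)$. This matrix has rank $4$ everywhere. The condition $M_-\psi=0$ says that the tangential part of $\mathbf B$ equals $n\times\mathbf E$. This is the Silver--M\"uller condition.

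\section{Definitions Used for Detection Probabilities}\label{sec:det}

A \emph{schedule} $\tau$ is a sequence $0=t_0<t_1<\ldots<t_K=T$. We put $\varepsilon_k=t_{k+1}-t_k$ and $|\tau|=\max_k\varepsilon_k$.

\begin{defn}\label{def:proc}
Given $\psi_0\in L^2(\Omega_0)$, define
\be
\chi_{k+1}=U(t_{k+1},t_k)\psi_k,\qquad \psi_{k+1}=1_{\Omega_{t_{k+1}}}\chi_{k+1}.
\ee
The \emph{undetected wave function} is $\psi^\tau(t)=U(t,t_k)\psi_k$ for $t_k\le t<t_{k+1}$, and $\psi^\tau(T)=\psi_K$. The \emph{detection distribution} is the measure on $[0,T]\times\RRR^d$ given by
\be
\int f\,d\mu^\tau=\sum_{k=1}^K\int_{\RRR^d\setminus\Omega_{t_k}}f(t_k,x)\,|\chi_k(x)|^2\,dx .
\ee
\end{defn}

Let $\|\psi_0\|=1$. By Born's rule and the projection postulate, $\mu^\tau$ is the distribution of the time and place at which the particle is first found outside the region. With the remaining probability $\|\psi_K\|^2$ it is not found.

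\begin{defn}[several particles]\label{def:N}
In setting (R), let $\Hilbert=L^2(\RRR^3,\CCC^4)$ and let $\psi_0\in L^2(\Omega,\CCC^4)^{\otimes N}$ be a unit vector. For each nonempty $J\subseteq\{1,\ldots,N\}$, let $V_J$ be multiplication on $\Hilbert^{\otimes J}$ by a bounded measurable Hermitian matrix function.

While $J$ is the set of undetected particles, they evolve with the Hamiltonian $\sum_{j\in J}H_j+V_J$. At each $t_k$, $k\ge1$, the measurement of Definition~\ref{def:proc} is applied to each of them. If particle $j$ is found at $x\notin\Omega$, we record $Z_j=(t_k,x)$ and trace the particle out. If it is never found, we set $Z_j=\infty$, an isolated additional point.
\end{defn}

\section{Statement of the Main Results}\label{sec:thm}

Weak convergence of measures means convergence of the integrals of all bounded continuous functions.

\begin{thm}\label{thm:rough}
In setting (R), every $\psi_0\in L^2(\Omega,\CCC^4)$ is solvable. Let $\psi$ be its absorbing evolution and $\mu$ its flux measure. Then, as $|\tau|\to0$,
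\be\label{conv}
\sup_{0\le t\le T}\|\psi^\tau(t)-\psi(t)\|\to0\qquad\text{and}\qquad\mu^\tau\to\mu\ \text{ weakly.}
\ee
\end{thm}

\begin{cor}\label{cor}
In setting (R) the following hold.
\begin{enumerate}
\item[(a)] If $V$ is independent of time, then $(Pe^{-iHt/n})^n$ converges strongly on $L^2(\Omega,\CCC^4)$ for every $t\ge0$. The limit is the contraction semigroup of the absorbing evolution.
\item[(b)] There is no Zeno effect: the limiting probability of detection up to time $T$ vanishes if and only if the unobserved wave $U(t,0)\psi_0$ stays supported in $\Omega$ for all $0\le t\le T$.
\end{enumerate}
\end{cor}

\begin{thm}\label{thm:smooth}
In setting (S), \eqref{conv} holds for every solvable $\psi_0$. If the rank of $M$ is locally constant on $S$, then every $\psi_0\in L^2(\Omega_0)$ is solvable.
\end{thm}

The rank condition holds for Dirac particles and any timelike $S$, and for Maxwell's equations in a region at rest.

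\begin{thm}\label{thm:N}
In the situation of Definition~\ref{def:N}, the joint distribution of $(Z_1,\ldots,Z_N)$ converges weakly as $|\tau|\to0$. The limit is determined by the one-particle absorbing evolution and the $V_J$ through \eqref{expect} and \eqref{dyson} below, with the superscript $\tau$ omitted. If all $V_J$ vanish, it is the distribution in the state $\psi_0$ of the $N$-fold tensor product of the one-particle observable given by the absorbing boundary rule.
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:rough}}

The main step is the estimate
\be\label{main}
\limsup_{|\tau|\to0}\ \sup_{0\le t\le T}\|\psi^\tau(t)-1_{\Omega_t}\varphi(t)\|\le2\Delta(\varphi,\psi_0)\qquad\text{for all }\varphi\in C_c^1(\RRR^{1+d}).
\ee
We derive a bound for each schedule in Section~\ref{sec:stair} and take its limit in Section~\ref{sec:lim}. Section~\ref{sec:exist} shows that the right-hand side of \eqref{main} can be made arbitrarily small. Section~\ref{sec:end} deduces \eqref{conv}.

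\subsubsection{Bounds on the Staircase}\label{sec:stair}

Let $\rho(x)=\dist(x,\Omega)$. Then $|\nabla\rho|=1$ almost everywhere outside $\Omega$, so the level sets $\{\rho=r\}$, $r>0$, are null sets. For $t_k\le t<t_{k+1}$ put $D_t=\Omega^{t-t_k}$, and put $D_T=\Omega$. Given $\varphi\in C^1_c(\RRR^4)$, define
\be
I_k=\int_{0<\rho<\varepsilon_k}\bigl(\varphi^\dagger(1-\alpha\cdot\nabla\rho)\varphi\bigr)\bigl(t_k+\rho(x),x\bigr)\,dx .
\ee
This is the flux of $\varphi$ into the $k$-th riser. The integrand is non-negative.

\begin{prop}\label{prop:stair}
Let $e(t)=\|\psi^\tau(t)-\varphi(t)\|_{D_t}$. Then
\be\label{stair}
\sup_{0\le t\le T}e(t)\le\Bigl(e(0)^2+\sum_kI_k\Bigr)^{1/2}+2\int_0^T\|L\varphi(t)\|_{D_t}\,dt .
\ee
\end{prop}

\begin{proof}
Put $\xi=\psi^\tau-\varphi$. Fix $t=t_k+r$ with $0<r<\varepsilon_k$. By Duhamel's formula and unitarity,
\be\label{whole}
\|\xi(t)\|^2=\|\xi(t_k)\|^2-2\Re\int_{t_k}^t\!\int_{\RRR^3}\xi^\dagger L\varphi\,dx\,ds .
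\ee
By propagation locality, $\xi(s)=-\varphi(s)$ outside $D_s$. We compute the contribution of that outer region.

Let $q=\min(\rho,r)$ and $j=\varphi^\dagger\alpha\varphi$. The vector field $x\mapsto\int_0^{q(x)}j(t_k+s,x)\,ds$ is Lipschitz with compact support, so its divergence has integral zero. That is,
\[
\int\!\!\int_0^{q(x)}\nabla\cdot j(t_k+s,x)\,ds\,dx=-\int_{0<\rho<r}\nabla\rho\cdot j(t_k+\rho(x),x)\,dx .
\]
Now integrate $\partial_t|\varphi|^2+\nabla\cdot j=2\Re\varphi^\dagger L\varphi$ over the set $\{(t_k+s,x):0<s<q(x)\}$. This gives
\be\label{outer}
\|\varphi(t)\|_{D_t^c}^2+I_k(r)-\|\varphi(t_k)\|_{\Omega^c}^2=2\Re\int_{t_k}^t\!\int_{D_s^c}\varphi^\dagger L\varphi\,dx\,ds,
\ee
where $I_k(r)\le I_k$ is the integral $I_k$ restricted to $0<\rho<r$. Subtracting \eqref{outer} from \eqref{whole}, we obtain
\be
e(t)^2=e(t_k)^2+I_k(r)-2\Re\int_{t_k}^t\!\int_{D_s}\xi^\dagger L\varphi\,dx\,ds .
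\ee

The measurement at $t_{k+1}$ leaves $\xi$ unchanged on $\Omega$ and replaces $\Omega^{\varepsilon_k}$ by $\Omega$. So it cannot increase $e$. Summing over the steps, $y=\sup e$ satisfies
\[
y^2\le e(0)^2+\sum_kI_k+2y\int_0^T\|L\varphi(t)\|_{D_t}dt,
\]
and \eqref{stair} follows.
\end{proof}

\subsubsection{Convergence of the Bounds}\label{sec:lim}

\begin{prop}\label{prop:main}
In setting (R), \eqref{main} holds.
\end{prop}

\begin{proof}
Since $\Omega$ is closed, $\min(\rho/\varepsilon,1)\to1-1_\Omega$ pointwise and boundedly. Taking gradients,
\[
\varepsilon^{-1}1_{\{0<\rho<\varepsilon\}}\nabla\rho\;dx\to n\,\sigma
\]
in the sense of distributions. By (A3) these measures have locally bounded total variation, so they also converge against $C_c$ functions. Using (A3) again,
\be\label{meas}
\varepsilon^{-1}1_{\{0<\rho<\varepsilon\}}(1-\alpha\cdot\nabla\rho)\,dx\to(1-\alpha\cdot n)\,\sigma=2\Pi_-\,\sigma .
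\ee

The functions $\varphi(t)\varphi(t)^\dagger$, $0\le t\le T$, have supports in a fixed ball and form a compact set in the supremum norm. So \eqref{meas} holds uniformly on them. Replacing $t_k+\rho(x)$ by $t_k$ changes $I_k$ by $O(\varepsilon_k^2)$. Therefore
\[
I_k=\varepsilon_k\Bigl(2\int|\Pi_-\varphi(t_k,x)|^2\sigma(dx)+o(1)\Bigr)
\]
uniformly in $k$ as $|\tau|\to0$, and $\sum_kI_k\to2\int_S\varphi^\dagger M_-\varphi\,dS$.

Finally, $\varphi$ and $L\varphi$ are bounded with compact support, so their norms on $\Omega^{|\tau|}\setminus\Omega$ tend to zero uniformly in $t$. As $\psi^\tau(t)$ vanishes outside $D_t$,
\[
\|\psi^\tau(t)-1_\Omega\varphi(t)\|\le e(t)+\|\varphi(t)\|_{\Omega^{|\tau|}\setminus\Omega}.
\]
Now \eqref{main} follows from \eqref{stair}.
\end{proof}

\subsubsection{Existence of the Absorbing Evolution}\label{sec:exist}

We use De Giorgi's theorem \cite[Thm.~3.59]{AFP} in the following form. For $\sigma$-almost every $x$, the indicator function of $(\Omega-x)/\delta$ converges in $L^1_{\rm loc}$, as $\delta\to0$, to that of a half-space whose boundary contains $0$.

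\begin{prop}\label{prop:dense}
The pairs $\bigl((1+\alpha\cdot\nabla)\varphi,\ \Pi_-\varphi\bigr)$ with $\varphi\in C_c^\infty(\RRR^3,\CCC^4)$ are dense in $L^2(\Omega)\oplus\Pi_-L^2(\sigma)$.
\end{prop}

\begin{proof}
Let $(u,g)$ be orthogonal to all these pairs. Then $g=\Pi_-g$, that is, $(\alpha\cdot n)g=-g$. As tempered distributions on $\RRR^3$,
\be\label{adj}
(1-\alpha\cdot\nabla)u=-g\,\sigma=(\alpha\cdot n)g\,\sigma .
\ee
Choose a radial $\eta\in C_c^\infty(B_{1/2}(0))$ with $\eta\ge0$ and $\int\eta=1$. For $0<\delta\le1$ put $\eta_\delta=\delta^{-3}\eta(\cdot/\delta)$ and $\zeta_\delta=\eta_\delta*\eta_\delta$. By (A1), $\eta_\delta*(|g|\sigma)\in L^2$. We convolve \eqref{adj} with $\eta_\delta$ and take the scalar product with $\eta_\delta*u\in H^1$. Since $\alpha\cdot\nabla$ is skew-adjoint,
\be\label{moll}
\|\eta_\delta*u\|^2=-\Re\int(\zeta_\delta*u)^\dagger g\,d\sigma .
\ee

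\medskip
\noindent\underline{Claim.} $\zeta_\delta*u\to\frac12g$ weakly in $L^2(\sigma)$ as $\delta\to0$.

\medskip
Given the claim, \eqref{moll} yields $\|u\|^2=-\frac12\int|g|^2d\sigma$. Hence $u=0$ and $g=0$, which proves the proposition.

\medskip
\noindent\underline{Proof of the claim.} This is a jump relation of Plemelj type. Because $u$ vanishes on one side of the boundary, no singular integral is needed.

We have $(1-\alpha\cdot\nabla)(1+\alpha\cdot\nabla)=1-\nabla^2$. So
\[
E=(1+\alpha\cdot\nabla)\frac{e^{-|x|}}{4\pi|x|}
\]
is a fundamental solution of $1-\alpha\cdot\nabla$, and this operator is injective on tempered distributions. Moreover,
\[
|E(x)|\le C|x|^{-2}e^{-|x|/2},\qquad|\nabla E(x)|\le C|x|^{-3}e^{-|x|/2}.
\]
From \eqref{adj} and from $\nabla1_\Omega=-n\sigma$ we get
\be\label{rep}
u=E*\bigl((\alpha\cdot n)g\,\sigma\bigr),\qquad 1_\Omega-E*1_\Omega=E*\bigl((\alpha\cdot n)\,\sigma\bigr).
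\ee

For $x\in\partial\Omega$ define
\[
\kappa_{x,\delta}(z)=\zeta_\delta(x-z)-\frac{1_{B_\delta(x)\setminus\Omega}(z)}{|B_\delta(x)\setminus\Omega|},\qquad
K_\delta(x,y)=\int\kappa_{x,\delta}(z)E(z-y)\,dz .
\]
The function $\kappa_{x,\delta}$ is supported in the closed ball of radius $\delta$ around $x$ and has integral zero. By (A2), it is bounded by $C\delta^{-3}$. For $|x-y|\le2\delta$ we use the bound on $E$. For $|x-y|>2\delta$ we use the vanishing integral and the bound on $\nabla E$. The result is
\be
|K_\delta(x,y)|\le k_\delta(x-y):=\frac{C\,\delta\,e^{-|x-y|/4}}{(\delta+|x-y|)^3}.
\ee
By (A1), $\sigma(B_r(x))\le Cr^2$ for $r\le1$, and $\sigma(B_r(x))\le Cr^3$ for $r\ge1$. Summing over dyadic shells gives
\be\label{kernel}
\sup_{x,\delta}\int k_\delta(x-y)\,\sigma(dy)<\infty,\qquad\lim_{\delta\to0}\int_{|x-y|>r}k_\delta(x-y)\,\sigma(dy)=0\quad(r>0).
\ee
By Schur's test, the operators
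\[
(T_\delta f)(x)=\int K_\delta(x,y)\,(\alpha\cdot n(y))\,f(y)\,\sigma(dy)
\]
are uniformly bounded on $L^2(\sigma)$. Since $u$ vanishes outside $\Omega$, the first identity in \eqref{rep} shows that
\[
(\zeta_\delta*u)(x)=\int\kappa_{x,\delta}\,u\,dz=(T_\delta g)(x).
\]
It remains to prove that $T_\delta\to\frac12$ weakly.

By the second identity in \eqref{rep},
\[
\int K_\delta(x,y)(\alpha\cdot n(y))\,\sigma(dy)=(\zeta_\delta*1_\Omega)(x)-\int\kappa_{x,\delta}\,(E*1_\Omega)\,dz .
\]
The first term on the right tends to $\frac12$ for $\sigma$-almost every $x$, by De Giorgi's theorem and because $\zeta_\delta$ is radial. The second tends to zero because $E*1_\Omega$ is continuous, $\int\kappa_{x,\delta}=0$ and $\int|\kappa_{x,\delta}|\le2$.

Together with \eqref{kernel}, this shows that $T_\delta f\to\frac12f$ $\sigma$-almost everywhere for $f\in C_c(\RRR^3,\CCC^4)$. By uniform boundedness the convergence is also weak in $L^2(\sigma)$, and it extends by density to all $f\in L^2(\sigma)$.
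\end{proof}

\begin{prop}\label{prop:exist}
In setting (R), every $\psi_0\in L^2(\Omega)$ is solvable.
\end{prop}

\begin{proof}
Define an operator $G$ in $L^2(\Omega)$ as follows. We say that $u\in\dom G$ and $Gu=u'$ if there are $\varphi_j\in C_c^\infty(\RRR^3,\CCC^4)$ with
\[
\varphi_j\to u\ \text{ and }\ \alpha\cdot\nabla\varphi_j\to u'\ \text{ in }L^2(\Omega),\qquad\Pi_-\varphi_j\to0\ \text{ in }L^2(\sigma).
\]
This is well defined, since $u'=\alpha\cdot\nabla u$ in the interior of $\Omega$ and $|\partial\Omega|=0$. By the Gauss--Green formula,
\be\label{accr}
2\Re\int_\Omega\varphi^\dagger\alpha\cdot\nabla\varphi\,dx=\int\bigl(|\Pi_+\varphi|^2-|\Pi_-\varphi|^2\bigr)d\sigma,
\ee
so $G$ is accretive.

Given $f\in L^2(\Omega)$, Proposition~\ref{prop:dense} provides $\varphi_j$ with $(1+\alpha\cdot\nabla)\varphi_j\to f$ and $\Pi_-\varphi_j\to0$. Applying \eqref{accr} to $\varphi_i-\varphi_j$ shows that $(\varphi_j)$ is a Cauchy sequence in $L^2(\Omega)$. Thus $1+G$ is onto. By the Lumer--Phillips theorem, $-G$ generates a contraction semigroup.

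Put $L_0=\partial_t+\alpha\cdot\nabla$. Let $\mathscr G$ be the closure of the space of triples $(\varphi,L_0\varphi,\Pi_-\varphi)$, $\varphi\in C_c^1(\RRR^4)$, in
\[
C([0,T],L^2(\Omega))\times L^1([0,T],L^2(\Omega))\times L^2(S).
\]
By the definition of $G$, the space $\mathscr G$ contains $(w,w'+Gw,0)$ whenever $w$ is a polynomial in $t$ with coefficients in $\dom G$. By approximation, the same holds for all $w\in C^1([0,T],\dom G)$, where $\dom G$ carries the graph norm. Now let
\be\label{duh}
w(t)=e^{-tG}\psi_0+\int_0^te^{-(t-s)G}f(s)\,ds .
\ee
If $\psi_0\in\dom G^2$ and $f\in C([0,T],\dom G^2)$, then $w\in C^1([0,T],\dom G)$ and $w'+Gw=f$. By density, $(w,f,0)\in\mathscr G$ for all $\psi_0\in L^2(\Omega)$ and $f\in L^1([0,T],L^2(\Omega))$.

Since $B$ is bounded, iteration gives a solution $w$ of \eqref{duh} with $f=-Bw$. Choose $\varphi_j$ whose triples converge to $(w,-Bw,0)$. Then $L\varphi_j=L_0\varphi_j+B\varphi_j\to0$ in $L^1([0,T],L^2(\Omega))$, and so $\Delta(\varphi_j,\psi_0)\to0$.
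\end{proof}

\subsubsection{Convergence of the Detection Probabilities}\label{sec:end}

\begin{prop}\label{prop:end}
In either setting, if $\psi_0$ is solvable and \eqref{main} holds, then \eqref{conv} holds.
\end{prop}

\begin{proof}
Insert $\varphi_j$ with $\Delta(\varphi_j,\psi_0)\to0$ into \eqref{main}. With Proposition~\ref{prop:sol} we obtain the first statement of \eqref{conv}.

Next apply \eqref{cont} on each interval $[t_k,t_{k+1}]$ and sum over $k$. This shows that \eqref{balance} holds with $(\mu^\tau,\psi^\tau)$ in place of $(\mu,\psi)$; for $f=1$ it holds by unitarity. The right-hand side of \eqref{balance} is continuous under uniform $L^2$ convergence of the wave function. Hence $\int f\,d\mu^\tau\to\int f\,d\mu$ for all $f\in C_c^\infty$ and for $f=1$. For finite positive measures, this implies weak convergence.
\end{proof}

Theorem~\ref{thm:rough} follows from Propositions~\ref{prop:main}, \ref{prop:exist} and \ref{prop:end}.

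\begin{proof}[Proof of Corollary~\ref{cor}]
For (a), take $T=t$ and equal steps. By \eqref{duh}, the limit is $e^{-t(G+B)}\psi_0$.

For (b), suppose that $\mu=0$. Then $\varphi_j\to0$ in $L^2(S)$, so integration by parts produces no boundary term in the limit. Hence $\psi$, extended by zero, solves $L\psi=0$ in the sense of distributions on $(0,T)\times\RRR^3$. Solutions in $C([0,T],L^2)$ are determined by their initial values, so $U(t,0)\psi_0=\psi(t)$ is supported in $\Omega$. Conversely, if the unobserved wave stays in $\Omega$, then $\mu^\tau=0$ for every $\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

A general system has several characteristic speeds, so we give each of them its own riser. A function of the matrix $M$ does this without any need to follow individual eigenvalues.

\begin{prop}
In setting (S), \eqref{main} holds.
\end{prop}

\begin{proof}
Extend $M$ off $S$ by $M=\partial_th+A\cdot\nabla h$. Fix $\varphi$ and $\delta>0$. Choose smooth functions $F$ and $F_0$ on $\RRR$ such that $0\le F\le1$, $F=1$ on $(-\infty,0]$, $F=0$ on $[\delta,\infty)$, and
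\[
\max(-\lambda,0)\le F_0(\lambda)\le\max(-\lambda,0)+\delta .
\]
For $a\in\RRR$, $0\le b\le1$ and Hermitian $M$, put
\[
X=a-bM-F_0(M),\qquad\Theta(a,b,M)=F(X).
\]
This is a smooth function of $(a,b,M)$, and
\be\label{der}
\partial_a\Theta=F'(X),\qquad\partial_b\Theta=-MF'(X).
\ee
For $a\le0$ we have $X\le0$, so $\Theta=1$. There is also an $a_0$ such that $\Theta=0$ for $a\ge a_0$ and all values that $M$ takes on the support of $\varphi$.

For $t_k\le t\le t_{k+1}$ define the trial function
\be
\theta_k=\Theta\Bigl(\frac h{\varepsilon_k},\frac{t-t_k}{\varepsilon_k},M\Bigr)\varphi .
\ee
It equals $\varphi$ on $\Omega_t$ and vanishes where $h\ge a_0\varepsilon_k$. The layer in between meets the support of $\varphi(t)$ in a set of volume $O(\varepsilon_k)$.

By \eqref{der}, the terms of order $1/\varepsilon_k$ in $L\theta_k$ add up to
\[
\varepsilon_k^{-1}\bigl(\partial_th+A\cdot\nabla h-M\bigr)F'(X)\varphi=0 .
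\]
All other terms are bounded independently of $\tau$. Hence, with constants depending on $\varphi$ and $\delta$,
\be\label{res}
\|L\theta_k(t)\|\le\|L\varphi(t)\|_{\Omega_t}+C\sqrt{\varepsilon_k},\qquad\|\theta_k(t)-1_{\Omega_t}\varphi(t)\|\le C\sqrt{\varepsilon_k}.
\ee

Let $I_k'$ be the squared norm of $\theta_k(t_k)$ outside $\Omega_{t_k}$. For $\lambda\ge0$ we have $\int_0^\infty F(a-\lambda)^2da\le\lambda+\delta$. So the coarea formula gives, uniformly in $k$,
\begin{align}
I_k'&=\varepsilon_k\Bigl(\int_{\partial\Omega_{t_k}}\int_0^{a_0}\bigl|F\bigl(a-F_0(M)\bigr)\varphi\bigr|^2da\,d\sigma_{t_k}+o(1)\Bigr)\nonumber\\
&\le\varepsilon_k\Bigl(\int_{\partial\Omega_{t_k}}\varphi^\dagger(M_-+2\delta)\varphi\,d\sigma_{t_k}+o(1)\Bigr).\label{Ik}
\end{align}

Put $e_k=\|\psi_k-\varphi(t_k)\|_{\Omega_{t_k}}$. Since $\psi_k$ vanishes outside $\Omega_{t_k}$, we have $\|\psi_k-\theta_k(t_k)\|^2=e_k^2+I_k'$. Duhamel's formula gives, for $t_k\le t\le t_{k+1}$,
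\[
\|U(t,t_k)\psi_k-\theta_k(t)\|\le(e_k^2+I_k')^{1/2}+\int_{t_k}^t\|L\theta_k(s)\|\,ds .
\]
At $t=t_{k+1}$ the left-hand side is at least $e_{k+1}$. We iterate, using $((x+y)^2+z)^{1/2}\le(x^2+z)^{1/2}+y$ for $x,y,z\ge0$. With \eqref{res} we find
\[
\sup_t\|\psi^\tau(t)-1_{\Omega_t}\varphi(t)\|\le\Bigl(e_0^2+\sum_kI_k'\Bigr)^{1/2}+\int_0^T\|L\varphi(t)\|_{\Omega_t}dt+C\sqrt{|\tau|}.
\]
Now use \eqref{Ik}, and let first $|\tau|\to0$ and then $\delta\to0$.
\end{proof}

By Proposition~\ref{prop:end}, the first statement of Theorem~\ref{thm:smooth} follows. For the second we use the following theorem of Rauch \cite{R2}.

\medskip
{\it Consider a symmetric hyperbolic operator $L$ with smooth coefficients on $[0,T]\times\Omega$, where $\Omega$ is a compact region with smooth boundary. Suppose that the boundary matrix has locally constant rank on the lateral boundary. Let $\mathscr N(t,x)$ be a smooth family of subspaces, maximal among those on which the boundary matrix is non-negative. Then for every $\psi_0\in L^2(\Omega)$ the mixed problem has a strong solution. That is, there are $\varphi_j\in C^1([0,T]\times\Omega)$, with values in $\mathscr N$ on the lateral boundary, such that $\varphi_j(0)\to\psi_0$ in $L^2(\Omega)$ and $L\varphi_j\to0$ in $L^1([0,T],L^2(\Omega))$.}
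\medskip

Take a smooth, compactly supported vector field that equals $vn$ on $S$. Its flow maps $\Omega_0$ to $\Omega_t$, and so turns our space-time region into a cylinder. The transformed operator is symmetric hyperbolic, and its boundary matrix is a positive multiple of $M$.

The subspace $\mathscr N=\ker M_-$ is maximal non-negative. It depends smoothly on the point, because under the rank condition no negative eigenvalue can reach zero. We transform Rauch's functions back and extend them to elements of $C_c^1(\RRR^{1+d})$. They satisfy $\Delta(\varphi_j,\psi_0)\to0$. This completes the proof of Theorem~\ref{thm:smooth}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:N}}

Let $\sT(\Hilbert)$ denote the trace class. The state of one particle that may already have been detected is an element $\omega\oplus z$ of $\sT(\Hilbert)\oplus\CCC$. The corresponding space for $N$ particles is
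\[
\sT=\bigoplus_{J\subseteq\{1,\ldots,N\}}\sT(\Hilbert^{\otimes J}),
\]
with the sum of the trace norms. Let $\sT_\Omega\subset\sT$ be the subspace obtained by replacing $\Hilbert$ with $L^2(\Omega,\CCC^4)$.

Fix continuous functions $f_1,\ldots,f_N$ from $([0,T]\times\RRR^3)\cup\{\infty\}$ to $[0,1]$. For $s\le t$, let $W^\tau(t,s)$ be the one-particle evolution from $s$ to $t$, with $P$ inserted at each $t_k\in(s,t]$. Let $E_j^\tau(t,s)$ be the positive operator whose expectation in $\chi$ is the integral of $f_j$ against the detection distribution in $(s,t]$ of a particle started in $\chi$ at time $s$. Define
\be\label{inst}
\Phi_j^\tau(t,s)(\omega\oplus z)=W^\tau(t,s)\,\omega\,W^\tau(t,s)^\dagger\ \oplus\ \bigl(z+\tr(E_j^\tau(t,s)\,\omega)\bigr).
\ee
These maps are completely positive and do not increase the trace. Hence $\Phi^\tau=\bigotimes_j\Phi_j^\tau$ is a contraction on $\sT$. It describes the process without interaction, with each detection weighted by $f_j(Z_j)$.

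The interaction adds the bounded generator $(\mathscr V\omega)_J=-i[V_J,\omega_J]$, where $V_\emptyset=0$. Duhamel's formula between consecutive measurements gives
\be\label{expect}
\mathbb E^\tau\prod_jf_j(Z_j)=\sum_J\Bigl(\prod_{j\in J}f_j(\infty)\Bigr)\tr\omega^\tau_J,
\ee
where, with $\omega_0=|\psi_0\rangle\langle\psi_0|$,
\be\label{dyson}
\omega^\tau=\sum_{l=0}^\infty\ \int\limits_{0<s_1<\ldots<s_l<T}\Phi^\tau(T,s_l)\,\mathscr V\,\Phi^\tau(s_l,s_{l-1})\cdots\mathscr V\,\Phi^\tau(s_1,0)\,\omega_0\ d^ls .
\ee

Apply Theorem~\ref{thm:rough} with initial time $s<T$ and the schedule $\{s\}\cup\{t_k:t_k>s\}$. On $L^2(\Omega,\CCC^4)$, the operator $W^\tau(t,s)$ converges strongly to the absorbing evolution $W(t,s)$. The flux measure gives no weight to a single time. So, by polarization, the quadratic form of $E_j^\tau(t,s)$ converges on this subspace to that of an operator $E_j(t,s)$ defined by the flux measure. Define $\Phi_j$ by \eqref{inst} with these limits, and put $\Phi=\bigotimes_j\Phi_j$.

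Then $\Phi^\tau(t,s)\omega\to\Phi(t,s)\omega$ in trace norm whenever $\omega\in\sT_\Omega$ is a tensor product of operators of rank one. Such elements span a dense subspace and the maps are contractions. So the convergence holds on all of $\sT_\Omega$.

Both $\Phi(t,s)$ and $\mathscr V$ map $\sT_\Omega$ into itself. Therefore each integrand in \eqref{dyson} converges pointwise. Its norm is at most $\|\mathscr V\|^l$, and the domain of integration has volume $T^l/l!$. By dominated convergence, \eqref{dyson} and \eqref{expect} converge to the same expressions with $\Phi$ in place of $\Phi^\tau$.

It remains to see that the distributions are tight. If $\psi_0$ has compact support, all detections lie in a fixed compact set. Indeed, the $V_J$ are multiplication operators and do not affect propagation locality. The general case follows because the distribution depends continuously on $\psi_0$ in total variation, uniformly in $\tau$.

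The products $\prod_jf_j$ determine a measure, so the distributions converge weakly. If $\mathscr V=0$, only the term $l=0$ remains in \eqref{dyson}, which gives the last statement.\hfill$\square$

\section{Conclusions and Outlook}\label{sec:concl}

For a Dirac particle, continuous observation in the sense of \eqref{zeno} has a limit, and the limit is a working screen. The absorbing boundary rule follows from the ordinary postulates for measurements at a fixed time. The boundary condition has a simple origin: it says that no current enters through the light fronts that leave the region after each measurement.

We have not treated arbitrary measurable regions. In particular, we do not know whether the limit exists for fractal boundaries, or for every set of finite perimeter.

For moving detectors we have assumed a smooth surface. When that surface changes from timelike to spacelike, the rank of $M$ jumps, and Theorem~\ref{thm:smooth} gives convergence only for solvable initial data. Whether all data are solvable in that case is left open.

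\end{document}
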